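\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}
\newcommand{\NAND}{\mathrm{NAND}}
\newcommand{\Z}{\mathbb Z}

\title{Oware is PSPACE-hard,\\ and so is a single move of relay mancala}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dickey and Mader recently proved that Kalah is $\PSPACE$-complete and asked for the complexity of Oware, a traditional mancala game in which stones are never sown into a store. We prove that Oware is $\PSPACE$-hard with unary stone counts and empty stores. One family of positions works for every repetition rule and for the usual grand slam rules. If play is stopped after polynomially many moves without a capture, the game is $\PSPACE$-complete.

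Many other traditional games, among them Bao, Omweso and Ayoayo, use relay sowing: when the last stone lands in an occupied pit, the player lifts that pit and keeps sowing. Such a move can go on forever. We prove that deciding whether one given relay move ends is $\PSPACE$-complete, again with unary counts. Thus sowing alone performs arbitrary polynomial-space computations, with no captures, no choices and no opponent. In Ayoayo it is $\PSPACE$-complete to decide whether a player can win in one move.

The first reduction passes through a game of covering targets by dominoes before their deadlines. The second rewrites relay sowing as a juggling process and makes one ball evaluate an exponentially long product of permutations.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a mancala game the players lift piles of stones and sow them, one stone per pit, around a cycle of pits~\cite{Russ}. The family has two main branches. In single-lap games, such as Kalah and Oware, a move consists of one sow. In relay games, such as Bao, Omweso and Ayoayo, the pit that receives the last stone is lifted and sown in turn, until a last stone falls into an empty pit. Kalah is a modern game whose stores lie on the sowing cycle, so that its board steadily drains. The other four games are traditional, and their stones can circulate indefinitely. A game of Oware can repeat a position, and in a relay game even a single move can do so~\cite{KDV}.

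Romein and Bal solved Awari, a version of Oware, on the standard board by analyzing almost $9\cdot10^{11}$ positions~\cite{RB}. For boards of growing size, games such as Chess~\cite{FL} and Hex~\cite{Reisch} were classified in the early 1980s, but the corresponding result for a mancala game is very recent. Dickey and Mader~\cite{DM} showed that Kalah with unary counts is $\PSPACE$-complete. They proposed classifying other sowing games and listed Oware as an open problem.

We prove hardness in both branches of the traditional family. For Oware the difficulty comes, as usual, from the alternation of two players. For relay games it comes from the sowing rule itself: it is already $\PSPACE$-hard to find out what one move does.

\subsection{The problems and our results}

\begin{definition}[Generalized Oware]\label{def:oware}
A board of width $N$ is a cycle of $2N$ pits, numbered $1-N,\dots,N$ in sowing order. Alice's row is $1-N,\dots,0$ and Bob's row is $1,\dots,N$. Each player has a store, which is not on the cycle.

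The players alternate. The mover selects a nonempty pit in their row, empties it, and sows its stones into the following pits, skipping the selected pit if the sow comes round to it. If the last stone brings a pit of the opponent to two or three stones, the mover \emph{captures} that pit. The capture extends backward through the opponent's row for as long as the pits hold two or three stones. Captured stones go to the mover's store. If the opponent's row is empty, only moves that sow into it are legal. If the mover has no legal move, the game ends and each player stores the stones in their own row. A player wins by storing more than half of all the stones.

Two further rules vary. The \emph{grand slam rule} says whether a move that would capture all of the opponent's stones is forbidden, is played without capturing, or is played normally. The \emph{stopping rule} deals with endless play. It is either a \emph{repetition rule}, meaning any rule that has no effect until some position occurs twice, or a \emph{move limit}. A move limit ends the game after $p(N)$ consecutive moves without a capture, for a fixed polynomial $p$ with $p(N)\ge N$, and each player then stores their own row.
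\end{definition}

An instance lists all the counts, in unary unless we say otherwise, and the player to move.

\begin{theorem}\label{thm:oware}
Under every grand slam rule and every stopping rule, deciding whether Alice can force a win from a given Oware position is $\PSPACE$-hard, even with both stores empty and Alice to move. The reduction does not depend on these rules. Under a move limit the problem is $\PSPACE$-complete.
\end{theorem}

\begin{definition}[Relay move]\label{def:relay}
A \emph{relay move} on a cycle of $L$ pits begins by lifting and sowing a given nonempty pit. If the last stone of a sow lands in an empty pit, the move ends. Otherwise all stones in that pit, including the new one, are lifted and sown onward. Rule sets differ on whether a long sow skips the pit from which it was lifted, and we allow either convention.
\end{definition}

\begin{theorem}\label{thm:relay}
Deciding whether a given relay move ends is $\PSPACE$-complete, with counts in unary or in binary.
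\end{theorem}

By \emph{Ayoayo} we mean the relay game of that name~\cite{Ayoayo}. It is played on an Oware board whose two rows face each other. A move is a relay move that starts in the mover's row. If it also ends there, the mover captures the pile opposite the last stone. Storing more than half of all the stones wins. The remaining details, such as whether the last stone is captured too, will not matter.

\begin{theorem}\label{thm:ayo}
For Ayoayo positions with given stores, the following hold.
\begin{enumerate}
\item[(a)] Deciding whether the player to move can win in one move is $\PSPACE$-complete.
\item[(b)] If an endless move leaves the game without a winner, then deciding whether Alice can force a win is $\PSPACE$-hard.
\end{enumerate}
\end{theorem}

Section~\ref{sec:consequences} applies Theorem~\ref{thm:relay} to Bao and Omweso. For Oware under a repetition rule we prove no matching upper bound, and we do not know whether that version lies in $\PSPACE$.

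\subsection{Traditional sowing games and prior work}

The closest earlier result is the theorem of Dickey and Mader~\cite{DM}. We borrow two of their ideas. A pile that gains one stone per turn imposes a deadline, and the stages of a construction can be ordered so that an unintended long sow protects the targets it crosses. Their gadgets rely on the capture of an opposite pile and on keeping each player's stones away from the other's working area. In Oware a player can capture only by sowing into the opponent's row, so the gadgets here are different.

Broline and Loeb~\cite{BL} analyzed certain endgames of the single-lap game Ayo. Kronenburg, Donkers and de Voogt~\cite{KDV} studied endless moves on the standard Bao board. Eppstein~\cite{Eppstein} studied the complexity of iterating reversible systems such as cellular automata, a setting close in spirit to Theorem~\ref{thm:relay}. We know of no earlier hardness result for Oware or for relay sowing.

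Both reductions start from quantified Boolean formulas~\cite{SM}. The algebra in the second one is classical. Barrington~\cite{Barrington} expressed formulas as products of permutations. Cai and Furst~\cite{CF} and Hertrampf et al.~\cite{HLSVW} used this to describe $\PSPACE$ by a counter and a constant amount of additional memory. We also use Chinese remaindering in logarithmic depth, as in Beame, Cook and Hoover~\cite{BCH}, and the permutations of $\Z$ that Kohl~\cite{Kohl} calls class shifts. The language of balls and heights comes from the mathematics of juggling~\cite{BEGW}. Our contribution is to realize these computations by sowing.

\section{Proof overview}\label{sec:overview}

\paragraph{Deadlines.} In the \emph{deadline game}, Bob covers two adjacent sites per round and must cover every target on time. Each literal of a formula has a chain of targets. When a variable is set, Bob gets a head start of one target on the chain of its false literal. This shifts all his dominoes along that chain and lets him play each of them one round later. A term with three literals overloads him exactly when none of the three has a head start.

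\paragraph{Oware.} Bob's row is a wall of pits too full to be captured, with a few vulnerable targets in it. For each target Alice has a \emph{gun}, a pile whose last stone would fall a little short. Her other moves add stones to the guns. A gun gains at most one stone per move, so no deviation by Alice can bring a deadline forward. This disposes of most unintended play. An opening capture leaves her just short of a majority, so that one more capture wins. If she never makes it, she runs out of moves and Bob collects the board.

\paragraph{Juggling.} Label each pit by the place where the relay would go next if it landed there. In a frame that moves by one pit per lap, these labels are only permuted. We view them as balls, each of which is always thrown to the same height. The move ends precisely when a ball displaces a ball whose height is greater by one.

\paragraph{Computing with one ball.} All balls but one follow periodic schedules. The remaining ball is deflected according to the residues of its position modulo small numbers. Its position encodes an exponentially large counter and one of six lanes, and the deflections permute the lanes. Following Barrington, we arrange that the ball enters lane $0$ if and only if the formula is true. There it meets a ball whose height is one less than its own.

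\paragraph{Organization.} Section~\ref{sec:prelim} defines the intermediate problems and Section~\ref{sec:upper} proves the upper bounds. Sections~\ref{sec:construction} and~\ref{sec:oware} treat Oware. Sections~\ref{sec:juggling} and~\ref{sec:relay}, with Appendix~\ref{app:sequence}, treat relay sowing. The two reductions are independent and have separate notation.

\section{Preliminaries}\label{sec:prelim}

\subsection{The deadline game}

\begin{definition}[Deadline game]
There are $T$ rounds and a row of \emph{sites} $1,\dots,k$. Some sites are \emph{targets}, and each target has a \emph{date} in $\{1,\dots,T\}$. Some targets are grouped into disjoint \emph{pairs}. The two targets of a pair share a date smaller than $T$.

An unpaired target is \emph{due} in the round given by its date. For a pair with date $s$, Alice chooses at the start of round $s$ which member is due in round $s$, and the other is due in round $s+1$. In each round Bob then places a \emph{domino}, which permanently covers two adjacent sites. Dominoes may overlap. Alice wins if some target is uncovered at the end of the round in which it is due. Otherwise Bob wins.
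\end{definition}

\subsection{Juggling}

\begin{definition}[Juggling]
A \emph{state at time $r$} consists of finitely many \emph{balls} in distinct \emph{cells}, which are indexed by $\Z$. Each ball has a fixed integer \emph{height} $h\ge2$ and lies in one of the cells $r,\dots,r+h-1$.

In \emph{round $r$} the ball in cell $r$, if there is one, is \emph{thrown}. A ball of height $h$ that is thrown in round $r$ moves to cell $r+h$. If another ball is there, that ball is \emph{bumped} and is thrown next, still in round $r$. A \emph{crash} occurs in cell $r+h$ when a ball of height $h$ bumps a ball of height $h+1$.
\end{definition}

The heights thrown within a round strictly increase. Indeed, by induction the ball found in cell $r+h$ has not yet moved in this round, so its height $h'$ satisfies $r+h\le r+h'-1$. Hence the round terminates, and it leaves a state at time $r+1$.

\subsection{Shift programs}

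For integers $a$ and $p\ge1$, the \emph{class shift} $S_{a,p}$ is the permutation of $\Z$ that adds $p$ to every $y\equiv a\pmod p$ and fixes all other integers. A \emph{program} is a word whose letters are class shifts and their inverses, with the moduli $p$ written in unary. We identify a program with the permutation it computes. Programs and products of permutations are applied from left to right. The integer $6t+\lambda$, with $0\le\lambda\le5$, lies in \emph{block} $t$ and \emph{lane} $\lambda$.

\section{Membership in PSPACE}\label{sec:upper}

\begin{lemma}[Membership]\label{lem:membership}
Oware under a move limit is in $\PSPACE$, and so are the problems of Theorems~\ref{thm:relay} and~\ref{thm:ayo}(a).
\end{lemma}
\begin{proof}
Let $M$ be the number of stones. A game of Oware has at most $M$ captures, so under a move limit it has at most $(M+1)(p(N)+1)$ moves. Depth-first search evaluates it in polynomial space.

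During a relay move, the situation at the start of a sow is described by the counts and the pit to be lifted. There are at most $L(M+1)^L$ such situations, so a move with more sows than this is endless. We can simulate that many sows with a binary counter in polynomial space, even when the counts are binary. For Theorem~\ref{thm:ayo}(a) we do so for each starting pit.
\end{proof}

\section{The construction for the deadline game}\label{sec:construction}

\subsection{The formula and the layout}

We reduce from formulas
\[
 \Phi=\mathcal Q_1x_1\cdots\mathcal Q_nx_n\;(C_1\vee\dots\vee C_m),
\]
where each \emph{term} $C_j$ is a conjunction of three distinct literals. Their truth is $\PSPACE$-complete, since they are the negations of quantified 3-CNF formulas~\cite{SM}. By adding a variable we assume that $x_1$ is universal. By adding unsatisfiable terms $x_i\wedge\neg x_i\wedge x_{i'}$ with $i'\ne i$, we assume that every literal occurs.

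Put $s_1=1$. Put $s_{i+1}=s_i+1$ if $x_i$ is universal, and $s_{i+1}=s_i+2$ if it is existential. Let $R=s_{n+1}-1$ and $T=R+3m$. The rounds $s_i,\dots,s_{i+1}-1$ belong to $x_i$, and the rounds $R+3j-2$, $R+3j-1$, $R+3j$ belong to $C_j$.

The \emph{center} of a universal variable $x_i$ is one target $z_i$. The center of an existential variable consists of three consecutive targets $a_i,z_i,b_i$, where $a_i$ and $b_i$ form a pair. All these targets have date $s_i$.

An occurrence of a literal $\lambda$ in $C_j$ has two targets: $e_{\lambda,j}$ with date $R+3j-1$, and $f_{\lambda,j}$ with date $R+3j$. If $\lambda$ occurs in the terms $j_1<j_2<\cdots$, its \emph{chain} is $e_{\lambda,j_1},f_{\lambda,j_1},e_{\lambda,j_2},f_{\lambda,j_2},\dots$, and its \emph{head} is $e_{\lambda,j_1}$. In the \emph{segment} of $x_i$ the two chains run outward from the center, and each is followed by a site $\square$ that is not a target:
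\[
 \square\quad
 \underbrace{f\;e\;\cdots\;f\;e}_{\text{chain of }x_i}\quad
 \underbrace{a_i\;z_i\;b_i}_{\text{or just }z_i}\quad
 \underbrace{e\;f\;\cdots\;e\;f}_{\text{chain of }\neg x_i}\quad
 \square
\]
From left to right, the row consists of the segments of $x_n,x_{n-1},\dots,x_1$.

\subsection{Bob's strategy for false formulas}

\begin{lemma}\label{lem:deadline-false}
If $\Phi$ is false, Bob wins the deadline game without using any domino twice.
\end{lemma}
\begin{proof}
In the rounds of $x_i$, Bob gives $x_i$ a value and covers the center and the head of the false literal. If $x_i$ is universal, he takes the value from a strategy that falsifies $\Phi$, and one domino suffices. If $x_i$ is existential and Alice makes $a_i$ due first, he covers $a_i$ and $z_i$, then $b_i$ and the head of $\neg x_i$, and he regards $x_i$ as true. The other choice is symmetric and makes $x_i$ false. After round $R$ every term has a false literal.

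In the three rounds of $C_j$ he treats its three literals, the true ones first. For a true literal $\lambda$ he covers $e_{\lambda,j}$ and $f_{\lambda,j}$. At most two literals are true, so this is done by round $R+3j-1$. For a false literal he covers $f_{\lambda,j}$ and the next site outward. In that case $e_{\lambda,j}$ was covered before the rounds of $C_j$, either as a head or together with the preceding target of its chain. So all deadlines are met. Every domino covers a new target, so none is repeated.
\end{proof}

\subsection{Alice's strategy for true formulas}

\begin{lemma}\label{lem:deadline-true}
If $\Phi$ is true, Alice wins the deadline game.
\end{lemma}
\begin{proof}
Alice follows a strategy that satisfies $\Phi$. We may suppose that Bob survives the first $R$ rounds. We show by induction on $i$ that in the rounds of $x_i$ he covers nothing except the center of $x_i$ and possibly the head of its false literal. By the induction hypothesis, the segment of $x_i$ is uncovered before round $s_i$.

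If $x_i$ is universal, Bob must cover $z_i$, and with it one of the heads. Alice regards the literal of that head as false. If $x_i$ is existential and she wants it true, she makes $a_i$ due first. Bob must cover $a_i$ and $z_i$. His next domino must cover $b_i$, so its other site is $z_i$ or the head of $\neg x_i$. To make $x_i$ false she makes $b_i$ due first.

Some term $C_j$ is true under the resulting assignment. For every $j'\le j$ and every literal $\lambda$ of $C_{j'}$, choose the target $e_{\lambda,j'}$ if $\lambda$ is true and $f_{\lambda,j'}$ if it is false. These $3j$ targets are uncovered after round $R$, and no two of them are adjacent. All are due by round $R+3j-1$, because the three literals of $C_j$ are true. Bob has only $3j-1$ dominoes for them.
\end{proof}

\section{From the deadline game to Oware}\label{sec:oware}

\subsection{The board}

A pile of $c$ stones in pit $x$ \emph{aims} at pit $x+c$. Each stone that it gains moves its aim one pit to the right. Let $h$ be $T$ plus the number of targets, and put
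\[
 K=(h+1)(T+1),\qquad U=K^2,\qquad w=4U,\qquad Y=w(k+1).
\]
The numbers $\ell$ and $N$ are fixed below. Both stores are empty and Alice moves first.

\paragraph{Bob's row.} Site $v$ is represented by pit $wv$. Each target holds one stone. For $1\le v<k$, the \emph{domino pit} $wv-U$ holds $w+U$ stones, so selecting it sows into sites $v$ and $v+1$. The other pits among $1,\dots,Y$ hold three stones each and form the \emph{wall}. The pits $Y+1,\dots,Y+\ell$ hold two stones each and form the \emph{prize}. Pit $Y+\ell+2$ holds one stone, the \emph{runner}. All other pits of Bob are empty.

\paragraph{Alice's row.} Alice has $T$ piles $\tau_1,\dots,\tau_T$ called \emph{ticks}, and one \emph{gun} for each target. These $h$ piles occupy the pits $-h(T+1),\dots,-2(T+1),-(T+1)$, and her other pits are empty. From left to right they are:
\begin{enumerate}
\item the ticks in order, with the gun of $a_i$ inserted between $\tau_{s_i}$ and $\tau_{s_i+1}$ for each existential $x_i$;
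\item the guns of the unpaired targets, in any order;
\item the guns of the targets $b_i$, in decreasing order of $i$.
\end{enumerate}
We specify their counts through their aims. The gun of a target $v$ with date $d$ aims at $wv-d$. The tick $\tau_1$ aims at $Y+\ell$. For existential $x_i$, the tick $\tau_{s_i}$ aims at the pile immediately to the left of the gun of $b_i$. Here $s_i>1$, because $x_1$ is universal. Every other tick aims at $-(T+1)$. A tick or gun keeps its name only until it is selected. Piles that form later in empty pits are \emph{unnamed}.

\paragraph{The score and the width.} The total number of stones has the form $M=M_0+3\ell$, where $M_0$ does not depend on $\ell$. Put $\ell=\lfloor(M_0-1)/3\rfloor$, so that
\begin{equation}\label{eq:score}
 3\ell<M/2<3\ell+2 .
\end{equation}
Put $N=3KM$. Note that $Y+\ell+2\le M$. All these numbers are polynomial in the size of $\Phi$, so the unary position can be written in polynomial time.

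If Alice opens with $\tau_1$, she adds one stone to each of her other piles and to each of the pits $1,\dots,Y+\ell$. She captures exactly the $3\ell$ stones now in the prize, since pit $Y$ holds four. Every target then holds two stones. By~\eqref{eq:score}, any further capture wins for her.

\subsection{Where Alice can land}

\begin{lemma}[Reach]\label{lem:reach}
Suppose that Bob never sows into Alice's row. Then Alice makes at most $KM$ moves. The tick $\tau_1$ can land only in pit $Y+\ell$, the gun of $v$ only in $[wv-T,\,wv+U]$, and any other pile only in a pit numbered at most $U$.
\end{lemma}
\begin{proof}
Give a stone in Alice's pit $x$ the weight $1-x$, which lies between $1$ and $K$. Each of her moves lowers the total weight in her row, which gives the first claim.

Call a stone in her row \emph{loose} if it has been sown at least once. Selecting a tick or a gun sows at most $K$ stones into her row, and selecting an unnamed pile creates no new loose stone. So there are never more than $hK\le U$ loose stones. A tick or gun gains only loose stones, and an unnamed pile consists of them. The leftmost pile $\tau_1$ gains nothing. The bounds follow from the initial aims.
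\end{proof}

In particular, apart from pit $Y+\ell$ for $\tau_1$ and its own target for a gun, every pit of Bob in which Alice can land belongs to the wall.

\subsection{The reduction}

Round $t$ of the Oware game consists of the $t$-th move of each player. In the plays considered below no sow passes pit $N$. Every move therefore either captures or increases the sum of the pit numbers of the stones, so no position repeats. These plays also have fewer than $N$ moves, and Bob always has a stone beyond pit $Y+\ell$, where Alice cannot capture. Thus neither the stopping rule nor the grand slam rule ever applies.

\begin{lemma}[False formulas in Oware]\label{lem:oware-false}
If $\Phi$ is false, Bob wins the Oware position.
\end{lemma}
\begin{proof}
Bob will select a few domino pits or one prize pit, and afterwards he only advances the runner. By Lemma~\ref{lem:reach}, Alice's row is empty after at most $KM$ of her moves. Until then the runner stays in a pit numbered at most $(K+1)M$, and his other piles aim at pits numbered at most $2M$. So none of his piles ever reaches her row. When her row is empty he has no legal move, and he collects everything on the board. It suffices to show that Alice captures fewer than $M/2$ stones.

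A pit that Alice captures has received a stone in the same move, so it held at most two stones before. Wall pits are never selected, so they always hold at least three stones and are never captured. By Lemma~\ref{lem:reach}, Alice can capture only with $\tau_1$, or with a gun that lands on its own target while that target holds at most two stones. A gun captures at most three stones, since the pit before a target belongs to the wall.

\emph{Alice does not open with $\tau_1$.} Her move does not reach the prize. Bob selects pit $Y+\ell-1$, which brings pit $Y+\ell$ to three stones, and then turns to the runner. Now $\tau_1$ can capture nothing, and the guns capture at most $3k<M/2$ stones in all.

\emph{Alice opens with $\tau_1$.} By~\eqref{eq:score} it suffices to prevent a second capture. Call a gun \emph{ready} if it has not been selected and the number of stones it has gained is at least the date of its target. Only a ready gun can capture. In rounds $1,\dots,T$ Bob selects the domino pits prescribed by Lemma~\ref{lem:deadline-false}. For existential $x_i$, he acts as if Alice had made $a_i$ due first when the gun of $a_i$ is ready after her move in round $s_i$. Otherwise he acts as if she had chosen $b_i$. No domino pit is used twice, so each sows into both of its sites. A covered target thus holds at least three stones from then on.

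We claim that after round $t\le T$, every target with a ready gun holds at least three stones. A gun gains at most one stone per round, so such a target has date at most $t$. Bob has covered it, unless $t=s_i$ and it is the member of the pair $a_i,b_i$ that he postponed. By his rule, in that case the guns of $a_i$ and $b_i$ are both ready. So each of Alice's $t$ moves sowed into both guns.

An unnamed pile cannot have done this, because it held at most $T$ stones and the guns are more than $T$ apart. Neither can $\tau_t$, which has to gain $T+1$ stones to reach the gun of $b_i$. Only $t-1$ other ticks lie to the left of the gun of $a_i$. Hence one of the $t$ moves selected the gun of some $a_{i'}$ with $i'<i$. The segment of $x_{i'}$ lies to the right of that of $x_i$, so this move sowed into both $a_i$ and $b_i$. They had two stones after the opening, and now have at least three. This proves the claim.

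So none of Alice's moves $2,\dots,T+1$ captures. After round $T$ all targets are covered, and she never captures again.
\end{proof}

\begin{lemma}[True formulas in Oware]\label{lem:oware-true}
If $\Phi$ is true, Alice wins the Oware position within $T+1$ of her moves.
\end{lemma}
\begin{proof}
Each move of Bob advances his rightmost stone by at most $M$ pits, and $(T+1)M<N$. So in the first $T$ rounds he cannot sow into Alice's row.

Alice simulates the strategy of Lemma~\ref{lem:deadline-true}. In round $t$ she selects $\tau_t$, except that she exchanges $\tau_{s_i}$ and $\tau_{s_i+1}$ when she wants $b_i$ due first. A tick gains fewer than $T$ stones before it is selected, so it sows into the same guns as it would have initially. For the same reason, all ticks other than $\tau_1$ stay within her row.

Every tick sows into all guns of unpaired targets. The ticks $\tau_1,\dots,\tau_{s_i-1}$ sow into the guns of both $a_i$ and $b_i$. Of these two guns, $\tau_{s_i}$ sows only into that of $a_i$, and $\tau_{s_i+1}$ only into that of $b_i$. Consequently, after her move in round $t$, the gun of every target due in round $t$ aims exactly at that target.

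Say that a move of Bob \emph{touches} a site if it selects its pit or sows into it. In $T$ rounds a pit gains at most $2T$ stones. A pit other than a domino pit thus holds at most $2T+3<w$ stones, and selecting it touches at most one site. Selecting the domino pit $wv-U$ touches no sites but $v$ and $v+1$. Alice interprets each move of Bob as a domino that contains all the sites it touches.

By Lemma~\ref{lem:deadline-true}, at the end of some round $t\le T$ a target due in that round has never been touched. It holds exactly two stones. Alice selects its gun, captures it, and has a majority by~\eqref{eq:score}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oware}]
Lemmas~\ref{lem:oware-false} and~\ref{lem:oware-true} give hardness, and Lemma~\ref{lem:membership} gives membership under a move limit.
\end{proof}

\section{The construction for juggling}\label{sec:juggling}

We now turn to relay sowing. This section proves the following theorem. One of its eight states suffices for Theorem~\ref{thm:relay}. The others let us choose where on the board the move ends.

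\begin{theorem}[Formulas to juggling]\label{thm:juggling}
From a quantified Boolean formula $\Phi$ one can compute in polynomial time an odd integer $B\ge5$ and an integer $G\ge2B$, both in unary, an integer $c$ in binary, and states $X_0,\dots,X_7$ at time $0$ with heights at most $B-2$, such that the following hold. If $\Phi$ is false, no $X_\kappa$ ever crashes. If $\Phi$ is true, each $X_\kappa$ crashes, and its first crash occurs in cell $c+\kappa G$, in a round later than round $0$.
\end{theorem}

\subsection{A long product of permutations}

The commutator of two $3$-cycles with exactly one common point is a $3$-cycle, and all $3$-cycles are conjugate. So for each $3$-cycle $\gamma$ on a set of at least five points we can fix $3$-cycles $\alpha,\beta$ on that set with $\alpha\beta\alpha^{-1}\beta^{-1}=\gamma^{-1}$. For bits $\xi,\eta$ this gives Barrington's identity in the form
\begin{equation}\label{eq:nand}
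 \gamma\,\alpha^{\xi}\beta^{\eta}\alpha^{-\xi}\beta^{-\eta}=\gamma^{\NAND(\xi,\eta)} .
\end{equation}

A \emph{residue formula} is a formula of binary $\NAND$ gates in an integer variable $j$. Its inputs are constants and tests $j\equiv z\pmod q$, where the $q\ge5$ are primes written in unary. The next lemma is a version of the results of~\cite{CF,HLSVW}. We prove it in Appendix~\ref{app:sequence}.

\begin{lemma}[Lane sequence]\label{lem:sequence}
From $\Phi$ one can compute in polynomial time an integer $J\ge1$ in binary and, for each $3$-cycle $\gamma$ on $\{0,\dots,5\}$, a residue formula $f_\gamma$ of depth $O(\log|\Phi|)$, with the following properties.
\begin{enumerate}
\item For every $j\in\Z$ at most one $f_\gamma(j)$ is true. Let $\sigma_j$ be that $\gamma$, or the identity if there is none.
\item Let $0\le\kappa\le7$, and put $\lambda_{-\kappa}=1$ and $\lambda_{j+1}=\sigma_j(\lambda_j)$ for $j\ge-\kappa$. If $\Phi$ is false, no $\lambda_j$ is $0$. If $\Phi$ is true, $J$ is the first index $j$ with $\lambda_j=0$.
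\end{enumerate}
\end{lemma}

\subsection{Permuting lanes by class shifts}

\begin{lemma}[One test]\label{lem:test}
Let $q\ge5$ be prime, $z$ an integer, and $\pi$ a permutation of the lanes. One can construct a program of length $O(q)$, with moduli at most $6q$, that applies $\pi$ within every block $t\equiv z\pmod q$ and fixes all other integers. Its length and its moduli do not depend on $z$.
\end{lemma}
\begin{proof}
It suffices to treat $z=0$, since we can then replace each $S_{a,p}$ by $S_{a+6z,p}$.

For $d\in\{2,3\}$, the program $S_{a,dq}\,S_{a,6q}^{-1}$ cyclically permutes the points $a,a+dq,\dots,a+6q-dq$. It acts in the same way on their translates by multiples of $6q$, and it fixes everything else. Let $V=\{0,q,2q,3q,4q,5q\}$. The choices $(a,d)=(0,3),(0,2),(q,2)$ give the permutations
\[
 (0\;\;3q),\qquad(0\;\;2q\;\;4q),\qquad(q\;\;3q\;\;5q)
\]
of $V$. Conjugating the first by powers of the others gives every transposition of an even with an odd point of $V$. These generate the symmetric group of $V$. So every permutation of $V$, repeated with period $6q$, has a program of bounded length.

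As $q$ is prime to $6$, the set $V$ has exactly one point $v_\lambda$ in each lane $\lambda$. The program $A=\prod_\lambda S_{\lambda,6}^{(v_\lambda-\lambda)/6}$ has length $O(q)$ and maps $\lambda+6qi$ to $v_\lambda+6qi$ for all $i\in\Z$. Apply $A$, then the program for $v_\lambda\mapsto v_{\pi(\lambda)}$, and then $A^{-1}$.
\end{proof}

\begin{lemma}[The program]\label{lem:program}
From $\Phi$ one can compute in polynomial time a program $F$ with $P-2\ge1$ letters, of moduli $p_1,\dots,p_{P-2}$, and a unary integer $D$, such that
\begin{equation}\label{eq:D}
 D\ge P\,(6P+p_1+\dots+p_{P-2})
\end{equation}
and $F(6jD+\lambda)=6jD+\sigma_j(\lambda)$ for every $j\in\Z$ and every lane $\lambda$.
\end{lemma}
\begin{proof}
Let $D$ be a power of two, to be fixed later. For a residue formula $f$ and a $3$-cycle $\gamma$, we construct a program that applies $\gamma^{f(j)}$ within block $jD$, for every $j$. The test $j\equiv z\pmod q$ is equivalent to $jD\equiv zD\pmod q$, so Lemma~\ref{lem:test} handles it. The constant $0$ needs no letters. For the constant $1$ we apply that lemma to all five residues modulo $5$. For a $\NAND$ gate we use~\eqref{eq:nand}, with the program for the constant $1$ followed by four recursive programs. A formula of depth $d$ needs $O(4^d)$ applications of Lemma~\ref{lem:test}.

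Let $F$ be the concatenation of the programs for all the pairs $(f_\gamma,\gamma)$. It has polynomial size and acts as required. Its length and moduli do not depend on $D$, so we can now let $D$ be the least power of two that satisfies~\eqref{eq:D}.
\end{proof}

\subsection{Clocks and the probe}

\begin{proof}[Proof of Theorem~\ref{thm:juggling}]
Take $F$, $P$ and $D$ from Lemma~\ref{lem:program}. We build states that iterate the map $y\mapsto F(y)+6D$ and crash when $y$ is in lane $0$.

\emph{Parameters.} Write the $i$-th letter of $F$ as
\[
 y\longmapsto y+\varepsilon_i-p_i\,[\,y\bmod p_i\in Z_i\,],
\]
where the bracket is $1$ if the condition holds and $0$ otherwise. For $S_{a,p}^{-1}$ we take $\varepsilon_i=0$ and $Z_i=\{a\bmod p\}$. For $S_{a,p}$ we take $\varepsilon_i=p$ and the complementary set of residues. Put $E=\sum_i\varepsilon_i$, let $u$ be the least multiple of $6$ with $Pu\ge E+6D$, and put
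\[
 H=Pu+1,\qquad p_0=u,\qquad p_{P-1}=H-E-6D,\qquad
 o_i=iu-\sum_{1\le i'<i}\varepsilon_{i'}\quad(1\le i<P).
\]
Then $1\le p_{P-1}\le6P$. Since $u\ge6D/P$, inequality~\eqref{eq:D} gives $p_i<u$ for all $i\ge1$, and also $H\le7D$. Put $B=H+2$ and $G=6PD$. Then $B$ is odd and $G\ge18D\ge2B$.

The cell $Py+i$, with $0\le i<P$, has \emph{phase} $i$ and \emph{value} $y$. It is \emph{marked} in the following cases:
\begin{itemize}
\item $i=0$ and $6$ divides $y$;
\item $1\le i\le P-2$ and $(y-o_i)\bmod p_i\in Z_i$;
\item $i=P-1$.
\end{itemize}
The set of marked cells of phase $i$ is invariant under translation by $Pp_i$.

\emph{The state.} Fix $\kappa$, and put $y_*=1-6\kappa D$ and $r_*=Py_*-H+1$. We define a state at time $r_*$. For each phase $i$, place a \emph{clock ball} of height $Pp_i$ in every marked cell of phase $i$ in $[r_*,\,r_*+Pp_i-1]$. Place one more ball, the \emph{probe}, of height $H$, in cell $Py_*=r_*+H-1$, as if it had been thrown in round $r_*-1$. The occupied cells are distinct, because $Pp_i\le H-1$.

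\emph{The clock balls.} A clock ball never changes its phase. It could be bumped only by a ball of smaller height in the same phase, and there is none. So a clock ball of phase $i$ in cell $x$ is thrown in round $x$, to cell $x+Pp_i$. Thus unmarked cells never hold a clock ball, and a marked cell $x\ge r_*+Pp_i$ of phase $i$ receives one in round $x-Pp_i$.

\emph{The probe.} Suppose that the probe is thrown to a cell $x$ of phase $i$. This happens in round $x-H$. If $x$ is unmarked, the probe waits until round $x$ and moves to $x+H$. If $x$ is marked, the probe is bumped in round $x-Pp_i>x-H$ and moves to $x+H-Pp_i$. This bump is a crash if and only if $Pp_i=H-1$, that is, if and only if $i=0$. There are no other bumps.

Each step of the probe therefore increases its phase by one and adds $u$ to its value, less $p_i$ if the cell was marked. The step from phase $P-1$ to phase $0$ adds a further $1$ to the value.

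Let the probe have phase $0$ and value $y$. If $6$ divides $y$, it crashes in cell $Py$. Otherwise it reaches phase $1$ with value $y+o_1$. By induction it reaches each phase $i\le P-1$ with value $y^{(i)}+o_i$, where $y^{(i)}$ is the image of $y$ under the first $i-1$ letters of $F$. Indeed, for $i\le P-2$ that cell is marked exactly when $y^{(i)}\bmod p_i\in Z_i$, and $o_{i+1}=o_i+u-\varepsilon_i$. The probe then returns to phase $0$ with value
\[
 F(y)+o_{P-1}+u-p_{P-1}+1=F(y)+6D .
\]

By Lemma~\ref{lem:program}, its successive values in phase $0$, up to the first crash, are $6jD+\lambda_j$ for $j=-\kappa,-\kappa+1,\dots$. By Lemma~\ref{lem:sequence}, there is no crash if $\Phi$ is false. If $\Phi$ is true, the first crash is in cell $GJ$, in round $GJ-H+1$. Let $X_\kappa$ be this state with all times and cells translated by $-r_*$. Its first crash is then in round $G(J+\kappa)-P>0$ and in cell $c+\kappa G$, where $c=GJ-P+H-1$.
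\end{proof}

\section{From juggling to relay sowing}\label{sec:relay}

\subsection{The board}

Consider states whose heights are at most $B-2$, where $B\ge4$. Fix integers
\[
 B=B_0<B_1<\dots<B_k=L+1\qquad(k\ge1)
\]
whose consecutive differences are at least $2$. We call them \emph{stops}. Number the pits of a cycle $0,\dots,L-1$ in sowing order. At time $r$, \emph{slot} $i$ is the pit $(r+i)\bmod L$.

\begin{definition}[Board of a state]
Given a state at time $r$, we give each slot $i\in\{0,\dots,L-1\}$ a \emph{label} $g_i>i$. If $i<B$, the label is the height of the ball in cell $r+i$, or $B$ if that cell is empty. If $B_j\le i<B_{j+1}$, the label is $B_{j+1}$. On the \emph{board of the state}, slot $i$ holds $g_i-i-1$ stones, and one more stone, the last of a sow, is about to land in slot $0$.
\end{definition}

\begin{lemma}[One round is one lap]\label{lem:lap}
Run the relay from the board of a state at time $r$. If round $r$ has no crash and throws balls of heights $h_1<\dots<h_m$, then the relay lifts the slots $0,h_1,\dots,h_m,B_0,\dots,B_{k-1}$ and arrives at the board of the state at time $r+1$. If the round has a crash, the first being in cell $x$, then the move ends in pit $x\bmod L$ before it reaches slot $B$. Every sow has fewer than $L$ stones.
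\end{lemma}
\begin{proof}
Suppose that a last stone lands in a slot $i$ that has not yet changed in this lap. If $g_i=i+1$, the slot was empty and the move ends. Otherwise $g_i-i$ stones are lifted, and the last of them lands in slot $g_i$. So the relay follows the labels from slot $0$. Below $B$ this is exactly the sequence of throws of round $r$, since $g_h$ is the height of the ball that a throw to cell $r+h$ bumps. When there is no further ball, the relay goes to slot $B$ and then follows the stops.

The move cannot end in slot $0$, since $g_0\ge2$, or at one of $B_0,\dots,B_{k-1}$, since stops are at least $2$ apart. It ends in a slot $h\le B-2$ exactly when $g_h=h+1$, which means a crash in cell $r+h$. Each sow has at most $\max\{B,L+1-B\}<L$ stones.

Suppose that there is no crash. The sow from $B_{k-1}$ puts one stone in the emptied slot $0$, and its last stone is about to land in slot $1$. Now renumber the slots for time $r+1$, and recover each label as count plus index plus one. A slot $i\ge1$ that was not lifted has gained one stone and has index $i-1$, so it keeps its label. A lifted slot $i\ge1$ is empty and has index $i-1$, so its label becomes $i$. The old slot $0$ has one stone and index $L-1$, so its label becomes $L+1$. Thus each cell $r+h_j$ now has label $h_j$, cell $r+B$ has label $B$, the other cells between $r$ and $r+B$ keep their labels, and the pattern of labels on slots $B,\dots,L-1$ is restored. This is the board of the new state.
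\end{proof}

No sow comes back to the pit from which it was lifted, so the skipping convention has no effect.

\subsection{Proofs of the relay theorems}

\begin{proof}[Proof of Theorem~\ref{thm:relay}]
Membership is Lemma~\ref{lem:membership}. For hardness, take the board of the state $X_0$ of Theorem~\ref{thm:juggling}, with $L=B+1$ and stops $B,B+2$. Let the last stone land in pit $0$, and ask about the relay move that starts there. The counts are smaller than $L$, which is polynomial in $|\Phi|$. By Lemma~\ref{lem:lap} the move ends if and only if $X_0$ crashes, that is, if and only if $\Phi$ is true.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ayo}]
In both parts put $N=4G$ and $L=8G$. Bob's store is empty and Alice's store holds as many stones as the whole board. She therefore has exactly half of the stones, and any capture wins for her.

\emph{Part (a).} Membership is Lemma~\ref{lem:membership}. For hardness, choose $\kappa\in\{0,\dots,7\}$ so that $c+\kappa G\equiv B+x\pmod L$ with $G\le x<2G$. Take the board of $X_\kappa$ with stops $B,L+1$, and run round $0$ until a last stone has just landed in pit $B$. In this position let Alice's row be $B,\dots,B+N-1$, with Alice to move.

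Each pit $i>B$ of her row holds $L-i$ stones. A move from it lands in pit $0$, which is empty and belongs to Bob, and so ends without a capture. The move from pit $B$ continues the simulation. If $\Phi$ is false, it is endless, and Alice has no winning move. If $\Phi$ is true, it ends in her pit $B+x$. The opposite pit lies $L-1-2x$ places farther on, and this distance is between $4G$ and $6G$. In the final lap the move ends in a slot below $B\le G$, so the opposite pit is a slot $i$ with $B\le i<L$. It holds $L-i>0$ stones, and Alice captures them.

\emph{Part (b).} Take the board of $X_0$ whose stops are all the odd numbers from $B$ to $L+1$. Run round $0$ until a last stone has just landed in pit $L-5$. Let Alice's row be $0,\dots,N-1$, so that pit $x$ is opposite pit $L-1-x$, and let Bob move. Among the pits $B,\dots,L-6$, the odd ones are empty and the even ones hold one stone. The last five pits hold $2,0,1,0,1$ stones, and pit $0$ is empty.

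Bob's move from pit $L-5$ continues the simulation. If $\Phi$ is false, this move is endless, so Alice cannot force a win.

Suppose that $\Phi$ is true. Then that move ends, and by Lemma~\ref{lem:lap} the slots $B,\dots,L-1$ of its final lap alternately hold one stone and none. The move from pit $L-6$ relays once, at pit $L-5$, and ends in pit $L-2$. Each of Bob's other moves pushes a single stone into the next pit, which is empty. His move captures at most one opposite pile and cannot give him a majority. So in every case, outside a set of at most $B+8$ pits, the pits of one parity are now empty and those of the other parity hold one stone.

Consider the triples of pits $\{x-1,\,x,\,L-1-x\}$, where $1\le x<N$ and $x$ has the parity of the empty pits. They are disjoint, and there are at least $2G-1>B+8$ of them. One of them avoids the exceptional set. Alice moves the single stone from $x-1$ into her empty pit $x$, captures the stone opposite, and wins.
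\end{proof}

\section{Consequences and open questions}\label{sec:consequences}

\paragraph{Bao and Omweso.} In these four-row games each player relays around a private cycle formed by a front row and a back row, starting from a pit with at least two stones~\cite{Russ,deVoogt}. A capture in Omweso requires both opposing pits of a column to be occupied. In the second stage of Bao, once the special pits called houses have lost their status, a move captures only if its first sow ends in an occupied front pit that faces an occupied front pit. If no such move exists, the player makes a plain relay move from the front row.

Put the cycle from the proof of Theorem~\ref{thm:ayo}(b) on the mover's side, with pit $L-5$ in the middle of the front row. Give the opponent a single pile, in the front pit that faces the empty pit $L-4$. In neither game can the mover then capture, so the move from pit $L-5$ is the one analyzed above. Hence, on boards of variable width, recognizing endless non-capturing moves is $\PSPACE$-complete in both games. Under a rule that forbids endless moves, it is $\PSPACE$-hard even to decide whether a move is legal.

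\paragraph{Long finite moves.} In Appendix~\ref{app:sequence} a formula with $n$ variables has $J>8^n$. Applying the reduction to trivially true formulas gives an $\epsilon>0$ and, for infinitely many $L$, a relay move on $L$ pits with fewer than $L^2$ stones that ends only after at least $2^{L^\epsilon}$ sows. So no polynomial cutoff on the number of sows separates finite moves from endless ones.

\paragraph{Open questions.}
\begin{itemize}
\item \emph{Oware without a move limit.} If infinite play is scored by the stores alone, retrograde analysis decides Oware in exponential time. Is this version in $\PSPACE$, or is it $\EXPTIME$-complete? The strategies in our reduction send no stone around the board, whereas exponentially long play would require piles to be rebuilt.
\item \emph{The winner of a relay game.} Is Ayoayo $\EXPTIME$-complete? Our results also leave open the complexity of deciding the winner in Bao and Omweso.
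\item \emph{Small piles.} Does Theorem~\ref{thm:relay} still hold for moves during which no pit holds more than a constant number of stones?
\end{itemize}

\appendix
\section{Proof of the lane sequence lemma}\label{app:sequence}

\begin{proof}[Proof of Lemma~\ref{lem:sequence}]
After a polynomial-time transformation, we may assume that $\Phi=\exists x_1\forall x_2\cdots\exists x_{n-1}\forall x_n\,\varphi$, with $n\ge2$ even and $\varphi$ in conjunctive normal form. For a bit string $x$, put $v(x)=\varphi(x)$ if $x$ has length $n$, and $v(x)=\NAND(v(x0),v(x1))$ if it is shorter. Two levels of $\NAND$ gates compute a disjunction of conjunctions, so the value of $v$ on the empty string is the truth value of $\Phi$.

\emph{The permutations.} Label each node of the complete $8$-ary tree of depth $n$ by $\mathsf{call}(\gamma)$ or $\mathsf{const}(\gamma)$. Here $\gamma$ is a $3$-cycle on $\{1,\dots,5\}$, or possibly the identity in the second case. The root has label $\mathsf{call}((1\,2\,3))$. With $\alpha,\beta$ as in~\eqref{eq:nand}, the children $0,\dots,4$ of $\mathsf{call}(\gamma)$ have the labels
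\[
 \mathsf{const}(\gamma),\quad\mathsf{call}(\alpha),\quad\mathsf{call}(\beta),\quad
 \mathsf{call}(\alpha^{-1}),\quad\mathsf{call}(\beta^{-1}).
\]
Child $0$ of $\mathsf{const}(\gamma)$ has label $\mathsf{const}(\gamma)$. All other children have label $\mathsf{const}(\mathrm{id})$.

A node is addressed by a string of octal digits. Let $x$ be the string of their parities. The leaves are the numbers $0\le j<8^n$. Put $\sigma_j=\gamma$ at a leaf $\mathsf{const}(\gamma)$, and $\sigma_j=\gamma^{\varphi(x)}$ at a leaf $\mathsf{call}(\gamma)$. By~\eqref{eq:nand} and induction from the leaves, the ordered product of the $\sigma_j$ below a node is $\gamma$ for $\mathsf{const}(\gamma)$, and $\gamma^{v(x)}$ for $\mathsf{call}(\gamma)$. So $\sigma_0\cdots\sigma_{8^n-1}$ is $(1\,2\,3)$ if $\Phi$ is true and the identity otherwise. Every factor fixes $0$.

Let $q_1,\dots,q_{2n}$ be the first $2n$ primes that are at least $5$, and let $Q$ be their product. Then $q_i=O(n\log n)$ and $Q>8^n+8$. Put $\sigma_{8^n}=(2\,0\,3)$, which sends $2$ to $0$ and fixes $1$. Let $\sigma_j$ be the identity for $8^n<j<Q$, and extend the sequence to $\Z$ with period $Q$.

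Since $\sigma_{-7},\dots,\sigma_{-1}$ are the identity, $\lambda_0=1$. The lanes up to $\lambda_{8^n}$ are nonzero. If $\Phi$ is true, then $\lambda_{8^n}=2$, so lane $0$ is first reached at $J=8^n+1$. If $\Phi$ is false, then $\lambda_j=1$ for $8^n\le j\le Q$, so the sequence is periodic and never reaches $0$.

\emph{The formulas.} It remains to compute $\sigma_j$ from the tests $j\equiv z\pmod{q_i}$ by circuits of bounded fan-in and depth $O(\log|\Phi|)$, constructed in polynomial time. Such circuits unfold into $\NAND$ formulas of logarithmic depth.

For each $i$ and $z$, precompute the integer in $[0,Q)$ that is congruent to $z$ modulo $q_i$ and to $0$ modulo the other primes. For each $i$ the tests select one of these integers, and each bit of the selected integer is a disjunction of at most $q_i$ tests. A carry-save tree followed by one addition sums the $2n$ selected integers in depth $O(\log n)$. Subtract each of $0,Q,\dots,(2n-1)Q$ in parallel, and select the result that lies in $[0,Q)$. This gives the binary digits of $j\bmod Q$ in depth $O(\log n)$.

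Compare this number with $8^n$. If it is at least $8^n$, the comparison determines $\sigma_j$. If it is smaller, the label of its leaf is the state of a fixed finite automaton after reading its $n$ octal digits. We find that state in depth $O(\log n)$ by composing the transition maps along a balanced tree. Finally, $\varphi$ is evaluated on the parities of the digits in depth $O(\log|\Phi|)$. These data determine $\sigma_j$, and we let $f_\gamma$ be the resulting formula for $\sigma_j=\gamma$.
\end{proof}

\end{document}
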